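\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, times}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\DeclareMathOperator{\Symp}{Symp}
\newcommand{\Line}{\mathcal{L}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Proj}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\title{Symplectic mapping class relations from a reducible $K3$ surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Avdek's theorem that a symplectic mapping class on the complement of a hyperplane section in a $K3$ surface of degree $18$ factors into $56$, $60$, $62$, $64$, and $78$ positive Dehn twists. One degeneration replaces the classifications of Fano $3$-folds and $K3$ surfaces. For the fibered Dehn twist the stated lengths need correcting, and we prove that it factors into $48$, $62$, $64$, $66$, and $70$ twists.
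\end{abstract}
\maketitle

\section{Introduction}

This article gives a short construction of relations between products of different numbers of positive Dehn twists on the complement $F$ of a hyperplane section in a $K3$ surface. The method is to break the $K3$ surface into two components and to pass the hyperplane through one of them. What remains is an affine del Pezzo surface of degree $6$. Its compact subsets embed symplectically in $F$ and bring their relations with them.

In \cite{Oba} Oba equates a product of four twists with a product of six on this del Pezzo surface. Avdek \cite{Avdek} obtains longer relations by comparing Lefschetz pencils on different Fano $3$-folds. His main example is the manifold $F$ below, and his proof appeals to the classification of Fano $3$-folds \cite{MoriMukai} and to Mukai's projective models of $K3$ surfaces \cite{Mukai}. We prove the following without either.

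\begin{thm}\label{Thm:Main}
Let $Z \subset \Proj^{1} \times \Proj^{1} \times \Proj^{2}$ be a smooth complete intersection of divisors of degrees $(1,1,2)$ and $(1,1,1)$, with a K\"ahler form in the class of $\bigO(1,1,1)$. Let $F = Z \setminus B$, where $B$ is a smooth curve cut out by another divisor of degree $(1,1,1)$.
\begin{enumerate}
\item There is a class $\phi \in \pi_{0}\Symp^{c}(F)$ which is a product of $m$ positive Dehn twists along Lagrangian spheres for every even $m$ with $52 \leq m \leq 78$. In particular this holds for
\begin{equation*}
m = 56, 60, 62, 64, 78.
\end{equation*}
\item The fibered Dehn twist $\tau_{\partial F} \in \pi_{0}\Symp^{c}(F)$ is such a product for
\begin{equation*}
m = 48, 62, 64, 66, 70.
\end{equation*}
\end{enumerate}
\end{thm}

Part (1) contains the statement of \cite[Theorem 1.0.1]{Avdek}, which asserts the existence of a class with those five lengths. The text after that statement identifies the class with the fibered twist, and there a correction is needed. The pencil on each $3$-fold $X$ used in \cite{Avdek} has $66 - \chi(X)$ singular fibers, whereas the printed numbers are $60 + \chi(X)$. Part (2) is the corrected statement. We do not claim that $\phi = \tau_{\partial F}$, and we do not prove that $\tau_{\partial F}$ has factorizations of length $56$, $60$, or $78$. No algebraic pencil gives these lengths. See \S \ref{Sec:Counts}.

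Part (1) follows from Equation \eqref{Eq:Degeneration}, Moser's argument, and the standard description of the monodromy of a pencil. The same equation gives the lengths $64$ and $66$ in part (2): Oba's four twists form a subword of the $64$, and we trade them for his six. This makes the prime Fano $3$-fold of genus $10$ unnecessary. For the other three lengths we write down three elementary $3$-folds and quote one more fact, the irreducibility of the moduli space of polarized $K3$ surfaces.

Several ingredients are borrowed. The relation of \S \ref{Sec:Oba} is Oba's, and we reprove it in a few lines. Moving vanishing cycles from a special fiber into a nearby one is familiar from adjacencies of singularities, cf.\ \cite{Keating}. Trading a subword imitates lantern substitution \cite{EndoGurtas}. The $3$-folds of \S \ref{Sec:Examples}, and the idea of comparing their pencils, are taken from \cite{Avdek}.

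\subsection{Conventions}

We work over $\C$, and $K_{X}$ denotes the canonical class. An isotopy in $\Symp^{c}$ is supported in a fixed compact set. So a relation on $F$ also holds on every large enough Weinstein subdomain of $F$ and on its completion. Lagrangian $2$-spheres are automatically exact, and the class of the Dehn twist $\tau_{L}$ depends only on the Hamiltonian isotopy class of $L$. A \emph{factorization of length $m$} is an expression as a product of $m$ positive Dehn twists.

\section{Background}

Here we recall the two standard tools on which the proof rests.

\subsection{Fibered Dehn twists}

Let $(Z, \omega)$ be a closed K\"ahler surface, let $B \subset Z$ be a smooth curve Poincar\'e dual to $\omega$, and put $F = Z \setminus B$. A neighborhood of $B$ is a symplectic disk bundle with a Hamiltonian circle action rotating the disks. The \emph{fibered Dehn twist} $\tau_{\partial F}$ rotates each level set of the moment map by an angle which varies from a full turn near $B$ to zero further out, so as to give a right-handed twist on each disk. By the uniqueness of symplectic tubular neighborhoods, its class in $\pi_{0}\Symp^{c}(F)$ depends only on $(Z, \omega, B)$.

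\begin{lemma}\label{Lemma:Moser}
In a smooth family $(Z_{T}, \omega_{T}, B_{T})$, $T \in [0,1]$, of such triples, the complements $Z_{T} \setminus B_{T}$ are related by symplectomorphisms which identify their fibered twists.
\end{lemma}

\begin{proof}
By Ehresmann's theorem we may assume that the smooth pair $(Z, B)$ is constant. Then $[\omega_{T}]$ is constant, so $\partial_{T}\omega_{T} = d\alpha_{T}$. Subtracting from $\alpha_{T}$ the differential of a function which vanishes on $B$, we arrange that $\alpha_{T}$ vanishes on the $\omega_{T}$-orthogonal complement of $TB$. The vector field $V_{T}$ defined by $\omega_{T}(V_{T}, \ast) = -\alpha_{T}$ is then tangent to $B$. Its flow preserves $B$ and pulls $\omega_{T}$ back to $\omega_{0}$.
\end{proof}

The K\"ahler forms in a class form a convex set, and Zariski open subsets of a vector space are connected. So for a very ample $\Line \to Z$, the pair $(F, \tau_{\partial F})$ does not depend on the choice of $\omega \in c_{1}(\Line)$ or of a smooth $B \in |\Line|$. If $Z$ is a smooth complete intersection of given degrees in a fixed variety, it does not depend on the equations of $Z$ either. In particular, it suffices to prove each assertion of Theorem \ref{Thm:Main} for one convenient $F$.

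\subsection{Algebraic Lefschetz pencils}

Let $X$ be a smooth projective $3$-fold with a very ample line bundle $\Line$ and a K\"ahler form in $c_{1}(\Line)$. Sections $(s_{0}, s_{1})$ of $\Line$ form a \emph{Lefschetz pencil} if their divisors are smooth and transverse, and the function $f = s_{1}/s_{0}$ on $X \setminus \{s_{0} = 0\}$ has non-degenerate critical points with distinct values. This is a non-empty Zariski open condition. Put
\begin{equation*}
Z = \{s_{1} = 0\}, \quad B = \{s_{0} = s_{1} = 0\}, \quad F = Z \setminus B = f^{-1}(0).
\end{equation*}
A \emph{distinguished system} consists of embedded paths $\gamma_{1}, \dots, \gamma_{m}$ from $0$ to the $m$ critical values, which meet only at $0$ and leave it in distinct directions, in counterclockwise order. Each $\gamma_{i}$ has a thimble, a compact Lagrangian disk in $X \setminus \{s_{0} = 0\}$. Its boundary is the vanishing cycle $L_{i} \subset F$.

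\begin{thm}[{\cite[\S 2]{Auroux}, \cite{Gompf}; see also the appendix of \cite{Oba}}]\label{Thm:Pencil}
For every distinguished system, $\tau_{\partial F} = \tau_{L_{m}} \cdots \tau_{L_{1}}$ in $\pi_{0}\Symp^{c}(F)$.
\end{thm}

The blow-up of $X$ along $B$ maps to $\Proj^{1}$ with $m$ singular fibers, each of Euler characteristic $\chi(Z) - 1$. Hence
\begin{equation}\label{Eq:Count}
m = 2\chi(Z) - \chi(X) - \chi(B).
\end{equation}

\section{Symplectic mapping class relations from a degeneration}

In this section we recall Oba's relation, place it inside $F$, and deduce Theorem \ref{Thm:Main}(1).

\subsection{Oba's relation}\label{Sec:Oba}

\begin{lemma}[Oba]\label{Lemma:Oba}
A Lefschetz pencil of degree $(1,1,1)$ on $P = (\Proj^{1})^{3}$ has four vanishing cycles $L_{1}, \dots, L_{4}$. Its fiber $F_{0}$ contains Lagrangian spheres $L'_{1}, \dots, L'_{6}$ with
\begin{equation}\label{Eq:Oba}
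\tau_{L_{4}} \cdots \tau_{L_{1}} = \tau_{L'_{6}} \cdots \tau_{L'_{1}} \in \pi_{0}\Symp^{c}(F_{0}).
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ be the blow-up of $\Proj^{2}$ at the three coordinate points. The pencils of lines through these points embed $S$ in $P$, and $S$ is also the graph of the Cremona transformation:
\begin{equation*}
S \simeq \{x_{0}y_{0}w_{0} = x_{1}y_{1}w_{1}\} \subset P, \qquad S \simeq \{u_{0}v_{0} = u_{1}v_{1} = u_{2}v_{2}\} \subset \Proj^{2} \times \Proj^{2}.
\end{equation*}
So $S$ is a $(1,1,1)$ divisor in $P$ and a $(1,1)$ divisor in $Q = \{u_{0}v_{0} + u_{1}v_{1} = 2u_{2}v_{2}\}$, which is a $\Proj^{1}$-bundle over $\Proj^{2}$. By adjunction both polarizations restrict to $-K_{S}$, so the base curves are tori. Lemma \ref{Lemma:Moser} now identifies the fibers of Lefschetz pencils on $P$ and on $Q$, together with their fibered twists. We have $\chi(S) = 6$, $\chi(P) = 8$, and $\chi(Q) = 6$. By Theorem \ref{Thm:Pencil} and Equation \eqref{Eq:Count}, the two pencils factor $\tau_{\partial F_{0}}$ into $12 - 8 = 4$ and $12 - 6 = 6$ twists.
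\end{proof}

\subsection{The degeneration}\label{Sec:Degeneration}

Give $M = \Proj^{1} \times \Proj^{1} \times \Proj^{2}$ the product Fubini--Study form $\omega$. Fix a non-zero linear form $z$ on $\Proj^{2}$ and identify $P$ with $\{z = 0\} \subset M$. Choose general forms $s_{0}, s_{1}$ of degree $(1,1,1)$ and $q$ of degree $(1,1,2)$. Then $(s_{0}, s_{1})$ is a Lefschetz pencil both on $P$ and on the smooth $3$-fold $\{q = 0\}$. Define
\begin{equation}\label{Eq:Degeneration}
X_{t} = \{z s_{0} + t q = 0\}, \quad W_{t} = X_{t} \setminus \{s_{0} = 0\}, \quad F_{t} = W_{t} \cap \{s_{1} = 0\}.
\end{equation}
Since $X_{\infty} = \{q = 0\}$, for all but finitely many $t$ the $3$-fold $X_{t}$ is smooth and $(s_{0}, s_{1})$ is a Lefschetz pencil on it. So for all small $t > 0$, $F_{t}$ is the manifold $F$ of Theorem \ref{Thm:Main}.

On the other hand, where $s_{0} \neq 0$ the equation of $X_{t}$ reads $z + tq/s_{0} = 0$. Therefore $W_{0} = P \setminus \{s_{0} = 0\}$, and $F_{0}$ is the manifold of Lemma \ref{Lemma:Oba}. Both are transversely cut out, so the families $W_{t}$ and $F_{t}$ are submersions over the $t$-line along $t = 0$.

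\begin{lemma}\label{Lemma:Embedding}
Let $U \subset F_{0}$ be open with compact closure. For small $t > 0$ there are symplectic embeddings $\iota_{t}: U \to F_{t}$, which converge smoothly to the inclusion of $U$ in $M$ as $t \to 0$.
\end{lemma}

\begin{proof}
Near $F_{0} \times \{0\}$, the union of the $F_{t} \times \{t\}$ over real $t$ is a $5$-manifold. The pull-back of $\omega$ to it is closed, and is non-degenerate on each level of $t$. So $\partial_{t}$ has a unique lift to the kernel of $\omega$, and the flow of this lift preserves $\omega$. It is defined on $\overline{U}$ for a short time. Let $\iota_{t}$ be its time $t$ map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}(1)]
Take $U$ to contain the supports of the ten twists in Equation \eqref{Eq:Oba} and of an isotopy between its two sides. Conjugating by $\iota_{t}$ and extending by the identity gives
\begin{equation}\label{Eq:Delta}
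\delta := \tau_{\iota_{t}L_{4}} \cdots \tau_{\iota_{t}L_{1}} = \tau_{\iota_{t}L'_{6}} \cdots \tau_{\iota_{t}L'_{1}} \in \pi_{0}\Symp^{c}(F_{t}).
\end{equation}
Put $\phi = \delta^{13}$. For $0 \leq j \leq 13$, use the longer word for $j$ of the thirteen factors and the shorter word for the others. This is a factorization of $\phi$ of length $52 + 2j$.
\end{proof}

\section{Factorizations of the fibered twist}

Now we prove Theorem \ref{Thm:Main}(2). Suppose that $X$ is a smooth projective $3$-fold for which
\begin{equation}\label{Eq:Fano}
-K_{X} \text{ is very ample}, \quad (-K_{X})^{3} = 18.
\end{equation}
By adjunction and the Lefschetz hyperplane theorem, a smooth anticanonical divisor in $X$ is a $K3$ surface, so its Euler characteristic is $24$. The base curve of an anticanonical pencil has $\chi(B) = -18$. Equation \eqref{Eq:Count} becomes
\begin{equation}\label{Eq:FanoCount}
m = 66 - \chi(X).
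\end{equation}

\subsection{The lengths $64$ and $66$}

We keep the notation of \S \ref{Sec:Degeneration}, with $t > 0$ small. The class $-K_{X_{t}}$ has degree $(1,1,1)$. Writing $a, b, h$ for the hyperplane classes on $M$, its cube is $(a + b + h)^{3}(a + b + 2h) = 18$, so $X_{t}$ satisfies \eqref{Eq:Fano}. Forgetting the first factor of $M$ presents $X_{t}$ as the blow-up of $\Proj^{1} \times \Proj^{2}$ along a complete intersection of two $(1,2)$ divisors. This curve has canonical class $h$, of degree $(b + 2h)^{2}h = 4$. Hence $\chi(X_{t}) = 6 - 4 = 2$, and $\tau_{\partial F_{t}}$ has a factorization of length $64$.

\begin{lemma}\label{Lemma:Subword}
For small $t > 0$ we have $\tau_{\partial F_{t}} = \psi\delta$, where $\psi$ has a factorization of length $60$.
\end{lemma}

\begin{proof}
Let $f_{t}$ be the restriction of $s_{1}/s_{0}$ to $W_{t}$. Let $\gamma_{1}, \dots, \gamma_{4}$ be the distinguished system for $f_{0}$ which defines $L_{1}, \dots, L_{4}$. The four thimbles lie in a compact part of $W_{0}$, near which $(W_{t}, \omega, f_{t})$ converges smoothly to $(W_{0}, \omega, f_{0})$. The four critical points of $f_{0}$ are non-degenerate, so they persist as critical points of $f_{t}$. Choose paths $\gamma_{i}^{t}$ from $0$ to their critical values which miss the other critical values of $f_{t}$ and converge smoothly to the $\gamma_{i}$.

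A thimble is a compact piece of the stable manifold of a hyperbolic zero of a vector field, and this field depends smoothly on the fibration and the path \cite[Lemma 1.13]{Seidel}. So the vanishing cycle $L_{i}^{t} \subset F_{t}$ of $\gamma_{i}^{t}$ converges smoothly to $L_{i}$. For small $t$, the sphere $\iota_{t}^{-1}L_{i}^{t}$ is therefore the graph of a closed, hence exact, $1$-form in a Weinstein neighborhood of $L_{i}$ in $U$. It is Hamiltonian isotopic to $L_{i}$ within $U$, and so $\tau_{L_{i}^{t}} = \tau_{\iota_{t}L_{i}}$.

The union of the four paths $\gamma_{i}^{t}$ is a tree and does not separate $\C$. We can thus add paths to the other $60$ critical values, all leaving $0$ in the sector between $\gamma_{4}^{t}$ and $\gamma_{1}^{t}$, to form a distinguished system. Apply Theorem \ref{Thm:Pencil} to it.
\end{proof}

Substituting the longer word of Equation \eqref{Eq:Delta} for $\delta$ gives a factorization of length $66$.

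\subsection{The lengths $48$, $62$, and $70$}\label{Sec:Examples}

Here we use the following textbook theorem.

\begin{thm}[{\cite[Chapter 6, \S 4]{Huybrechts}}]\label{Thm:Irreducible}
The moduli space of $K3$ surfaces with a primitive ample line bundle of a given degree is an irreducible quasi-projective variety.
\end{thm}

\begin{lemma}\label{Lemma:AnyFano}
For $F$ as in Theorem \ref{Thm:Main} and any $X$ satisfying \eqref{Eq:Fano}, the class $\tau_{\partial F}$ has a factorization of length $66 - \chi(X)$.
\end{lemma}

\begin{proof}
Let $Z' \subset X$ be a smooth anticanonical divisor. By the Lefschetz hyperplane theorem, $H^{2}(X; \Z) \to H^{2}(Z'; \Z)$ is injective with torsion-free cokernel. If $-K_{X}|_{Z'}$ were divisible by $k \geq 2$, then $c_{1}(X)$ would be as well, and $k^{3}$ would divide $18$. So $-K_{X}|_{Z'}$ is primitive of degree $18$. This applies in particular to $X = X_{t}$.

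The very ample polarizations form a Zariski open subset of the moduli space in degree $18$, which is connected by Theorem \ref{Thm:Irreducible}. Each of its points $(Z', \Line)$ has a neighborhood covered by the base of a smooth polarized family, the Kuranishi family. Since $H^{1}(Z', \Line) = 0$, the sections of $\Line$ extend over this family. So a smooth curve in $|\Line|$ and the Fubini--Study form extend too. By Lemma \ref{Lemma:Moser}, the isomorphism type of the curve complement with its fibered twist is locally constant on our connected set, hence constant. Now apply Theorem \ref{Thm:Pencil} and Equation \eqref{Eq:FanoCount} to $X$.
\end{proof}

It remains to exhibit three $3$-folds. Two of them are blow-ups of the following kind. Suppose that $-K_{Y} = A + A'$ with $A$ very ample, and that $C \subset Y$ is a smooth rational curve cut out as a scheme by $r + 1$ sections of $A'$. The blow-up $X$ of $Y$ along $C$ then embeds in $Y \times \Proj^{r}$, and $-K_{X}$ is the restriction of the very ample bundle $A \boxtimes \bigO(1)$. Moreover
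\begin{equation*}
(-K_{X})^{3} = (-K_{Y})^{3} + 2K_{Y} \cdot C - 2, \quad \chi(X) = \chi(Y) + 2.
\end{equation*}
So $X$ satisfies \eqref{Eq:Fano} whenever $(-K_{Y})^{3} = 24$ and $-K_{Y} \cdot C = 2$.

\subsubsection{Case $m = 48$}
Let $X$ be the product of $\Proj^{1}$ with a smooth cubic surface. Then $-K_{X} = \bigO(2) \boxtimes \bigO(1)$ is very ample with cube $18$, and $\chi(X) = 2 \cdot 9 = 18$.

\subsubsection{Case $m = 70$}
Let $Y \subset \Proj^{4}$ be a smooth cubic, let $C$ be a line on it, and take $A = A' = \bigO(1)$. Then $(-K_{Y})^{3} = 24$ and $-K_{Y} \cdot C = 2$. The total Chern class $(1 + h)^{5}/(1 + 3h)$ gives $\chi(Y) = -6$, so $\chi(X) = -4$.

\subsubsection{Case $m = 62$}
Let $Y$ be the double cover of $\Proj^{1} \times \Proj^{2}$ branched along a general $(2,2)$ divisor $R$. Let $A$ and $A'$ be the pull-backs of $\bigO(1,1)$ and $\bigO(0,1)$, so that $-K_{Y} = A + A'$ has cube $24$. The bundle $A$ is very ample because $Y$ lies in the total space of $\bigO(1,1)$, which is the cone in $\Proj^{6}$ over the Segre $3$-fold minus its vertex. Let $C$ be a general fiber of $Y \to \Proj^{2}$. It is a double cover of $\Proj^{1}$ with two branch points, it is cut out by two sections of $A'$, and $-K_{Y} \cdot C = 2$. The surface $R$ is a conic bundle over $\Proj^{1}$ whose discriminant has degree $6$, so $\chi(R) = 10$. Thus $\chi(Y) = 12 - 10 = 2$ and $\chi(X) = 4$.

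\medskip

With Lemma \ref{Lemma:AnyFano}, this completes the proof of Theorem \ref{Thm:Main}. \qed

\begin{rmk}
An argument through Mukai's models also has to deform the $K3$ surfaces. Those of the case $m = 48$ contain plane cubics. They are therefore not intersections of quadrics, and cannot be linear sections of Mukai's homogeneous variety.
\end{rmk}

\subsection{Avdek's counts revisited}\label{Sec:Counts}

Nothing above depends on this subsection. The Fano $3$-folds of anticanonical degree $18$ are listed in \cite[\S 5.2.5]{Avdek} and have $\chi = -4, 0, 2, 4, 18$. Equation \eqref{Eq:FanoCount}, which agrees with \cite[Lemma 5.0.1]{Avdek}, turns these into the five lengths of Theorem \ref{Thm:Main}(2). The count displayed in \cite[\S 5.2.5]{Avdek} has $12$ in place of the degree $18$, and the list in \cite[Theorem 1.0.1]{Avdek} also reverses the sign of $\chi$.

Conversely, by a theorem of Gompf \cite[Theorem 2.2]{Auroux}, a factorization of $\tau_{\partial F}$ of length $m$ is the monodromy of a pencil on a closed symplectic $6$-manifold $(X, \omega)$ whose fiber $Z$ is dual to $\omega$. Since $H^{2}(X) \to H^{2}(Z)$ is injective and $c_{1}(Z) = 0$, we get
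\begin{equation*}
c_{1}(X) = [\omega], \quad \int_{X} c_{1}(X)^{3} = 18, \quad \chi(X) = 66 - m.
\end{equation*}
A factorization of the fibered twist of length $56$, $60$, or $78$ would thus produce a monotone symplectic $6$-manifold whose Chern numbers are those of no Fano $3$-fold. We do not know whether such a manifold exists.

\end{document}
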